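\documentclass[12pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\BB}{\mathcal B}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\ML}{\mathsf{ML}}
\let\phi=\varphi

\begin{document}

\title[Unification types via Esakia duality]{Unification types of varieties of Heyting algebras via Esakia duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzik, Kost, and Wojtylak conjectured that no intermediate logic has infinitary unification type. We prove the conjecture for all logics of finite width, all extensions of Scott's logic or of the Kreisel--Putnam logic, all logics of finite trees, and all logics axiomatized by identities of implicative semi-lattices. In the last two classes we determine exactly which logics are nullary. We also show that Scott's logic is finitary and has decidable admissible rules, while every logic between the Kreisel--Putnam logic and Medvedev's logic is nullary. Our main tool is a class of unification problems whose unifiers are partial Esakia morphisms. Together with the Hales--Jewett theorem, it yields a condition on frames that every non-nullary intermediate logic must satisfy. The conjecture in full generality remains open.
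\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of unification in intermediate logics began with Ghilardi \cite{Ghi99}. He proved that intuitionistic logic is finitary, so that every formula has finitely many unifiers of which all the others are instances, and that the logic $\KC$ of weak excluded middle is unitary. Further finitary logics were found by Ghilardi \cite{Ghi04} and by Goudsmit and Iemhoff \cite{GI14}, and the first nullary ones appeared in \cite{Ghi04}. The remaining type, the infinitary one, has never been observed in an intermediate logic. Dzik, Kost, and Wojtylak \cite{DKW} conjectured that it does not occur, and treated the locally tabular case. Beyond that case, the only general result known to us concerns extensions of $\KC$, in which any two unifiers have a common generalization \cite{Ghi99,GS04}.

The difficulty comes from disjunction. In implicative semi-lattices, Prucnal's substitution $p\mapsto(\phi\to p)$ is always a most general unifier of $\phi$ \cite{Pru72}. This gives little information about the variety of Heyting algebras defined by a set of $(\wedge,\to)$-identities, that is, about a subframe logic \cite{Zak96,BG07}. In the duality of Bezhanishvili and Jansana \cite{BJ}, forgetting disjunction amounts to passing from Esakia morphisms to partial maps. Our aim is to show that partial maps, of a particularly simple kind, are also a good instrument for unification in the full language. We replace a formula by auxiliary formulas whose unifiers are partial Esakia morphisms. Partial morphisms are much easier to combine than total ones. Hence, if the logic is not nullary, the maximal unifiers of the auxiliary formulas absorb many other unifiers.

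In this way we prove the conjecture for every logic of finite width and every logic refuted on a certain five-point frame (Corollary \ref{cor:main}). The latter class includes all extensions of Scott's logic $\SL$ and of the Kreisel--Putnam logic $\KP$. Neither Kripke completeness nor the finite model property is assumed. We also prove the conjecture for all subframe logics and all logics of finite trees, with an exact criterion for being nullary (Theorem \ref{thm:class}). Finally, we determine the types of $\SL$, $\KP$, and Medvedev's logic $\ML$. We do not settle the conjecture for all intermediate logics.

We proceed as follows. Section 2 collects the background. In Section 3 we describe the retracts of the duals of free algebras, and in Section 4 we introduce the auxiliary problems. In Section 5 we show that, in a non-nullary logic, only depths matter when a root is placed below disjoint rooted frames. Section 6 treats logics in which roots can be placed below few disconnected spaces. Section 7 treats subframe logics and logics of trees, and Section 8 treats $\SL$, $\KP$, and $\ML$. In Section 9 we compare our results with earlier ones and describe the case left open.

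\section{Preliminaries}

Here we fix notation for Esakia duality, bounded bisimulation types, and unification. Throughout, $L$ is a consistent intermediate logic.

An \emph{Esakia space} is a Priestley space in which downsets of clopen sets are clopen. By a \emph{morphism} we mean a continuous map $f$ with $f(\up x)=\up f(x)$. These spaces and maps are dual to Heyting algebras and their homomorphisms \cite{Esa74,BJ}. An \emph{$L$-space} is an Esakia space whose algebra of clopen upsets validates $L$, and an \emph{$L$-frame} is a finite $L$-space. Closed upsets and morphic images of $L$-spaces are $L$-spaces. Each point of a closed set lies below a maximal point of that set. A space is \emph{disconnected} if it is the disjoint union of two nonempty clopen upsets.

We say that $x$ \emph{sees} $y$ if $x\le y$. The \emph{depth} of $x$ is the supremum of the sizes of the finite chains in $\up x$; morphisms do not increase depth. We write $1+S$ for $S$ with a new isolated least point. Let $C_d$ be the $d$-point chain, whose points we name $1,\dots,d$ by their depths. Let $F_n$ be $1+S$ for an $n$-point antichain $S$, and let $R_2$ be the four-point diamond. Following \cite{DKW}, put
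\[
G_3=1+(C_2\sqcup C_1),\qquad G_2=1+(F_2\sqcup C_1).
\]

\begin{lemma}\label{lem:chain}
An Esakia space $S$ containing a chain $x_1>\dots>x_t$ has a morphism onto $C_t$.
\end{lemma}

\begin{proof}
Put $P_0=\emptyset$ and $P_t=S$. For $0<i<t$, choose a clopen upset $W_i$ containing $x_i$ but not $x_{i+1}$, and put
\[
P_i=P_{i-1}\cup W_i\cup\bigl(S\setminus\dn(W_i\setminus P_{i-1})\bigr).
\]
By induction, $P_i$ is a clopen upset missing $x_{i+1}$, and each point outside $P_i$ sees a point of $P_i\setminus P_{i-1}$. Send $P_i\setminus P_{i-1}$ to $i$ for $1\le i\le t$.
\end{proof}

Let $X_n$ be the dual of the free $n$-generated $L$-algebra, and let $[\phi]\subseteq X_n$ be the clopen upset defined by a formula $\phi$. Morphisms from an $L$-space $S$ to $X_n$ correspond to valuations of $n$ variables in clopen upsets of $S$. The \emph{colour} of a point is the set of variables true at it. We use the following standard facts \cite{CZ,Bez06}.
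\begin{itemize}
\item For each $d$, the space $X_n$ has finitely many points of depth at most $d$, and they are isolated.
\item Each $L$-frame is isomorphic to a clopen upset of some $X_n$.
\item If $L$ has the finite model property, then the points of finite depth are dense in $X_n$.
\end{itemize}

A \emph{condition} on a point $x$ of a model is a Boolean combination of statements $x\models\alpha$. Writing a condition $B$ in conjunctive normal form shows that ``every point of $\up x$ satisfies $B$'' is expressed by a single formula. In particular, ``$x$ sees a point satisfying $B$'' is again a condition. The clopen subsets of $X_n$ are the sets defined by conditions.

The \emph{$0$-type} of $x$ is its colour, and its \emph{$(j+1)$-type} is the set of $j$-types of the points of $\up x$. Over finitely many variables there are finitely many $j$-types, and having a given $j$-type is a condition. The $j$-type determines the lower types and the truth of all formulas of implication depth at most $j$.

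\begin{lemma}\label{lem:types}
Let $N\ge1$, let $T$ be a set of $(N-1)$-types, and let $R$ be a set of points of the same colour, taken from one or more models. Suppose that, for each $x\in R$, every member of $T$ occurs in $\up x$, and every point of $\up x\setminus R$ has its $(N-1)$-type in $T$. Then all points of $R$ have the same $N$-type.
\end{lemma}

\begin{proof}
If $j<N$ and the points of $R$ have a common $j$-type $t$, then the $(j+1)$-type of each of them consists of $t$ and the $j$-types determined by the members of $T$.
\end{proof}

A \emph{unifier} of $\phi(p_1,\dots,p_n)$ is a substitution for $p_1,\dots,p_n$ turning $\phi$ into a theorem of $L$. Dually, it is a morphism $\sigma:X_k\to[\phi]$ for some $k$. It is an \emph{instance} of $\tau:X_m\to[\phi]$ if $\sigma=\tau g$ for some morphism $g:X_k\to X_m$. A set of unifiers is \emph{complete} if each unifier is an instance of one of its members. A unifier is \emph{maximal} if each unifier of which it is an instance is in turn an instance of it. The members of a minimal complete set are maximal.

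The logic $L$ is \emph{nullary} if some formula has no minimal complete set of unifiers. Otherwise, it is \emph{infinitary} if some minimal complete set is infinite, \emph{unitary} if all of them have at most one member, and \emph{finitary} in the remaining case.

\section{Roots and retracts}

Ghilardi \cite{Ghi99} characterized projective formulas by an extension property of their finite models. In this section we give a version of his theorem that holds in every intermediate logic.

\begin{definition}
An Esakia space $S$, possibly empty, is \emph{joinable} if $1+S$ is an $L$-space. A \emph{root of} a closed upset $S\subseteq X_n$ is a point $y$ with $\up y=\{y\}\cup S$. We allow $y\in S$.
\end{definition}

\begin{lemma}\label{lem:join}
\begin{enumerate}
\item[]
\item A morphic image of a joinable space is joinable.
\item If $z$ is maximal in the complement of a clopen upset of an $L$-space, then $\up z\setminus\{z\}$ is a joinable closed upset.
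\item If $S\subseteq X_n$ is a joinable closed upset and $c$ is contained in the colour of each point of $S$, then $S$ has exactly one root of colour $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend the morphism to the new least points. In (2), $z$ is isolated in the $L$-space $\up z$. For (3), give the least point of $1+S$ the colour $c$. This valuation corresponds to exactly one morphism $1+S\to X_n$, and that morphism is the identity on $S$.
\end{proof}

We use Lemma \ref{lem:join} without further mention.

\begin{theorem}\label{thm:retract}
A clopen upset $U\subseteq X_n$ is a retract of $X_n$ iff each joinable closed upset $S\subseteq U$ has a root in $U$. If $L$ has the finite model property, it suffices to consider finite $S$.
\end{theorem}

\begin{proof}
A retraction sends a root of $S\subseteq U$ to a root of $S$ in $U$.

For the converse, let $U=[\theta]$, and let $N\ge1$ bound the implication depth of $\theta$. We construct clopen upsets $U=D_0\subset D_1\subset\cdots$ and morphisms $\rho_i:D_i\to U$, each extending the previous one, with $\rho_0$ the identity.

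Suppose $D_i\ne X_n$. For $x\notin D_i$, let $T_i(x)$ be the set of $(N-1)$-types occurring in $\rho_i(\up x\cap D_i)$. Choose a value $T$ of $T_i$ of least cardinality, and put $R=\{x\notin D_i:T_i(x)=T\}$. This set is clopen because downsets of clopen sets are clopen. By the choice of $T$, the set $D_{i+1}=D_i\cup R$ is an upset. Let $z$ be maximal in $R$; under the finite model property we may take $\up z$ finite. Then $S=\rho_i(\up z\setminus\{z\})$ is joinable, so it has a root $y\in U$.

Extend the valuation given by $\rho_i$ by assigning the colour of $y$ to all of $R$. This is a valuation, since each colour that a point of $R$ sees in $D_i$ occurs in $S$. By Lemma \ref{lem:types}, applied to $R\cup\{y\}$, all points of $R$ have the $N$-type of $y$ and so satisfy $\theta$. This defines $\rho_{i+1}$.

The value $T$ is never chosen again. Indeed, if $T_j(x)=T$ with $j>i$, then $T_i(x)\subseteq T$. Hence $T_i(x)=T$ and $x\in D_{i+1}$, which is impossible. Thus $D_i=X_n$ for some $i$.
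\end{proof}

\begin{corollary}\label{cor:finite}
Suppose there are finitely many morphisms $h:U\to[\phi]$, with each $U$ as in Theorem \ref{thm:retract}, such that every unifier of $\phi$ factors through one of them. Then $\phi$ has a finite complete set of unifiers.
\end{corollary}

\begin{proof}
Compose each $h$ with a retraction onto its domain.
\end{proof}

\section{Partial morphisms as unifiers}

We now introduce the auxiliary unification problems, and give a condition under which two of their unifiers can be combined.

\begin{definition}
A \emph{relaxed problem} is a pair $(U,\BB)$, where $U\subseteq X_n$ is a clopen upset and $\BB$ is a family of closed upsets of $U$. We require that membership in $\BB$ depend only on which of finitely many fixed clopen sets an upset meets.

A \emph{solution} is a pair $(Q,f)$, where $Q$ is a clopen upset of some $X_k$ and $f:Q\to U$ is a morphism such that
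\[
f(\up z\setminus\{z\})\notin\BB\quad\text{for each maximal point $z$ of }X_k\setminus Q.
\]
We say that $(Q',f')$ \emph{maps to} $(Q,f)$ if $f'=fg$ for some morphism $g:Q'\to Q$. Solutions $(Q_1,f_1)$ and $(Q_2,f_2)$ are \emph{compatible} if $f_1(S_1)\cup f_2(S_2)\notin\BB$ whenever $S_i\subseteq Q_i$ are nonempty closed upsets and $S_1\sqcup S_2$ is joinable.
\end{definition}

Every total morphism $X_k\to U$ is a solution.

\begin{lemma}\label{lem:relax}
Suppose $L$ is not nullary. Each relaxed problem has a class of solutions, which we call \emph{maximal}, with the following properties.
\begin{enumerate}
\item Every solution maps to a maximal solution.
\item A solution that is compatible with a maximal solution maps to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=[\theta(p_1,\dots,p_n)]$, and let $q$ be a new variable. Encode a morphism $f:Q\to U$ by the valuation making $q$ true on $Q$ and $p_i$ true on $f^{-1}[p_i]$. The valuations obtained are those validating $q\to\theta$ and all $p_i\to q$. The statement ``$x\notin Q$ and $f(\up x\cap Q)\notin\BB$'' is a condition on $x$. The pair $(Q,f)$ is a solution iff each point outside $Q$ sees a point satisfying this condition. Hence the solutions are the unifiers of a single formula $\psi$, and an instance of a solution maps to that solution. Call a solution maximal if it is a maximal unifier of $\psi$. Then (1) holds because $L$ is not nullary.

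For (2), it suffices to show that compatible solutions $\sigma_1,\sigma_2$, with domains $Q_1,Q_2$, are instances of a common solution. Take a new variable $r$ and put
\[
\sigma(v)=(\neg\neg r\wedge\sigma_1(v))\vee(\neg r\wedge\sigma_2(v))
\]
for each variable $v$ of $\psi$. Substituting $\top$ or $\bot$ for $r$ gives $\sigma_1$ or $\sigma_2$. Put $A_1=[\neg\neg r]$ and $A_2=[\neg r]$. On the upset $A_i$, the map $\sigma$ is a projection $\pi_i$ followed by $\sigma_i$, so $\psi$ holds there. Outside $A_1\cup A_2$, all variables of $\psi$ are false. Thus $\sigma$ encodes a morphism $f:Q\to U$ with $Q\subseteq A_1\cup A_2$.

Let $z$ be maximal outside $Q$, and put $S=\up z\setminus\{z\}$. If $z\in A_1\cup A_2$, then $f(S)\notin\BB$ because $\psi$ holds at $z$. Otherwise $S$ meets both $A_1$ and $A_2$. Then $\pi_1(S\cap A_1)\sqcup\pi_2(S\cap A_2)$ is an image of $S$, hence joinable, and compatibility gives $f(S)\notin\BB$.
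\end{proof}

\section{A condition satisfied by all non-nullary logics}

In this section we combine Lemma \ref{lem:relax} with the Hales--Jewett theorem.

Let $Y$ be an $L$-frame with at least two minimal points. A \emph{$Y$-space} is an $L$-space with a morphism to $Y$, and maps of $Y$-spaces are morphisms commuting with these. A $Y$-space is \emph{good} if none of its joinable closed upsets is sent onto $Y$. A $Y$-space that maps to a good one is good. In particular,
\begin{equation}\label{eq:nosection}
\text{if $Y$ is joinable, then $Y$ maps to no good $Y$-space.}
\end{equation}

\begin{lemma}\label{lem:absorb}
Suppose $L$ is not nullary, and let $B$ be a finite good $Y$-space. Then $B$ maps to a good $Y$-space $Q$, which is a clopen upset of some $X_m$, such that every finite $Y$-space $Z$ with $Q\sqcup Z$ good maps to $Q$.
\end{lemma}

\begin{proof}
Regard $Y$ as a clopen upset of some $X_n$, and consider the relaxed problem $(Y,\{Y\})$. A good $Y$-space that is a clopen upset of some $X_k$ is a solution. Conversely, let $(Q,f)$ be a solution, and suppose that a joinable closed upset $S\subseteq Q$ is sent onto $Y$. A root of $S$ is not in $Q$, because $Y$ has no least point. So it is maximal outside $Q$, a contradiction. Thus every solution is good.

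Take a maximal solution $Q$ to which $B$ maps. If $Q\sqcup Z$ is good, then $Z$, embedded in some $X_k$, is a solution compatible with $Q$. Now apply Lemma \ref{lem:relax}.
\end{proof}

For a finite set $C$, a \emph{line} in $C^N$ is a map $\alpha:C\to C^N$ each of whose coordinates is constant or the identity, at least one being the identity. The Hales--Jewett theorem \cite{HJ63} says that for each $r$ there is $N$ such that every map from $C^N$ to an $r$-element set is constant on the image of some line.

\begin{theorem}\label{thm:HJ}
Suppose $L$ is not nullary. Let $V$ be a nonempty $L$-frame, and let $P$ be an $L$-frame with a least point of depth $d$. If $C_d\sqcup V$ is joinable, then so is $P\sqcup V$.
\end{theorem}

\begin{proof}
We use induction on $|P|$, and may assume that $P$ is not a chain. Let $j$ be least such that the set $C$ of points of depth $j$ has more than one element. The points of smaller depth form a chain $T$, and $\up c=\{c\}\cup T$ for each $c\in C$. Identifying the points of $C$ gives a smaller morphic image $\bar P$ of the same depth. By induction, $Y=\bar P\sqcup V$ is joinable.

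Suppose $B=P\sqcup V$ is not joinable. Then $B$ is a good $Y$-space, since no proper upset of $B$ is sent onto $Y$. Let $Q\subseteq X_m$ be given by Lemma \ref{lem:absorb}.

Define $H_N$ as follows. Start with $T$ and an antichain $C^N$ placed below it. For each line $\alpha$, attach a copy of $P$ by identifying $T$ with $T$ and $c\in C$ with $\alpha(c)$. The points of depth greater than $j$ in this copy are new. Principal upsets of $H_N$ are isomorphic to principal upsets of $P$, so $H_N$ is an $L$-frame. Its natural map to $\bar P$ makes it a $Y$-space.

For $i\le N$, the $i$th projection $C^N\to C$ extends to a morphism $\pi_i:H_N\to P$ fixing $T$. If the $i$th coordinate of $\alpha$ is the identity, $\pi_i$ sends the copy attached to $\alpha$ isomorphically onto $P$. If that coordinate is a constant $c$, it sends all new points of the copy to $c$.

We claim that $Q\sqcup H_N$ is good. Suppose that a joinable closed upset $S$ is sent onto $Y$. Write $S=S_H\sqcup S_P\sqcup S_V$, where $S_H=S\cap H_N$, and $S_P$ and $S_V$ are the parts of $S\cap Q$ over $\bar P$ and $V$. If $S_H$ contains a copy of the least point of $P$, then some $\pi_i$ sends $S_H$ onto $P$. Sending $S_P$ to a maximal point of $P$ and $S_V$ onto $V$, we see that $B$ is joinable, a contradiction. Otherwise $S\cap Q$ is already sent onto $Y$. It is an image of $S$, since $S_H$ can be sent to a maximal point of $S_V$. This contradicts the goodness of $Q$ and proves the claim.

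Therefore each $H_N$ maps to $Q$. The points of $C^N$ go into the finite set of points of $X_m$ of depth at most $j$. For large $N$, the map is thus constant on some line, and its restriction to the corresponding copy of $P$ factors through $\bar P$. Since $V$ also maps to $Q$, so does $Y$. This contradicts \eqref{eq:nosection}.
\end{proof}

The \emph{profile} of an $L$-frame is the multiset of the depths of its minimal points. For a profile $\lambda=(d_1,\dots,d_k)$, put $C_\lambda=C_{d_1}\sqcup\dots\sqcup C_{d_k}$.

\begin{corollary}\label{cor:profile}
Suppose $L$ is not nullary and $\lambda$ has at least two parts. If $C_\lambda$ is joinable, then every $L$-frame with profile $\lambda$ is joinable.
\end{corollary}

\begin{proof}
A frame with minimal points $a_1,\dots,a_k$ is an image of $\up a_1\sqcup\dots\sqcup\up a_k$. Replace the chains by these upsets one at a time, using Theorem \ref{thm:HJ}.
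\end{proof}

\section{Logics with few disconnected joinable spaces}

Only disconnected joinable spaces can make two solutions incompatible. We show that the infinitary type is impossible when these spaces are small. In Lemmas \ref{lem:start} and \ref{lem:step} we assume that $L$ is not nullary and that $d\ge1$ satisfies
\begin{equation}\label{eq:few}
\parbox{0.8\textwidth}{every disconnected joinable space is an antichain or has at most $d$ points.}
\end{equation}

A \emph{graded set} is a clopen upset $U$ of some $X_m$ with a morphism $\ell:U\to C_{d+1}$. We call $\ell(x)$ the \emph{grade} of $x$; it is at most the depth of $x$. The grade of an upset is the largest grade of its points, or $0$ if it is empty. A morphism is \emph{graded} if it preserves grades. We call $U$ \emph{$j$-closed} if every joinable closed upset of $U$ of grade greater than $j$ has a root in $U$.

Let $s_1,\dots,s_d$ be the last $d$ variables of $X_{k+d}$. Let $D_k$ be the largest upset of $X_{k+d}$ on which each $s_i$ holds exactly at the points of depth at most $i$. It is clopen, and it is graded by $\min(\text{depth},d+1)$. If $S\subseteq D_k$ is a joinable closed upset of grade $j$, then its root of colour $\{s_i:i>j\}$ lies in $D_k$. Consequently,
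\begin{equation}\label{eq:tight}
\text{such an $S$ has a root in $D_k$ of grade $\min(j+1,d+1)$.}
\end{equation}
By Theorem \ref{thm:retract}, $D_k$ is a retract. So each morphism defined on $D_k$ extends to $X_{k+d}$ without changing its image. The projection $\pi:D_k\to X_k$ has a section, obtained by making $s_i$ true at the points of $X_k$ of depth at most $i$.

\begin{lemma}\label{lem:start}
For each $\phi(p_1,\dots,p_n)$ there are a $d$-closed graded set $U$ and a morphism $h:U\to[\phi]$ such that, for each unifier $\sigma:X_k\to[\phi]$, we have $\sigma\pi=hg$ for some graded $g:D_k\to U$.
\end{lemma}

\begin{proof}
Let $U_0\subseteq X_{n+d}$ be the largest upset on which $\phi$ holds and on which $s_1,\dots,s_d$ define a morphism $\ell$ to $C_{d+1}$, with $s_i$ meaning $\ell\le i$. The latter is a requirement on $1$-types, so $U_0$ is clopen. Let $\BB$ consist of the closed upsets of $U_0$ of grade $d+1$. By \eqref{eq:few}, any two solutions of $(U_0,\BB)$ are compatible. By Lemma \ref{lem:relax}, all solutions map to a single solution $(U,f)$.

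Grade $U$ by $\ell f$, and let $h$ be $f$ followed by the projection to $[\phi]$. A root of a joinable closed upset of $U$ of grade $d+1$ cannot lie outside $U$, because $(U,f)$ is a solution. So $U$ is $d$-closed. Finally, $\sigma\pi$ and the grading of $D_k$ define a morphism $D_k\to U_0$. It extends to a total solution, which maps to $(U,f)$. This gives $g$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $1\le j\le d$, and let $U\subseteq X_m$ be $j$-closed. There are finitely many graded morphisms $U'\to U$, with each $U'$ being $(j-1)$-closed, such that every graded $g:D_k\to U$ factors through one of them.
\end{lemma}

\begin{proof}
Let $M$ be the image under $g$ of the points of grade at most $j$. It consists of points of depth at most $j$, so it is finite and there are finitely many possibilities for it. We may therefore fix $M$, together with one graded $g_0:D_{k_0}\to U$ giving rise to it. Put
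\[
U_M=\{x\in U:\text{each point of $\up x$ of grade at most $j$ lies in $M$}\}.
\]
Let $\BB$ consist of the upsets $A\subseteq M$ of grade $j$ that have no root of grade $j+1$ in $U$. Then $(U_M,\BB)$ is a relaxed problem, and each $g$ giving rise to $M$ extends to a total solution of it.

The \emph{trace} of a solution $(Q,f)$ is the set of isomorphism classes of pairs $(E,f|_E)$, where $E$ is an upset of $Q$ with $|E|\le d$ and $f(E)\subseteq M$. There are finitely many traces.

\smallskip\noindent\emph{Claim. Solutions $(Q_1,f_1)$ and $(Q_2,f_2)$ with the same trace are compatible.}

Let $S_i\subseteq Q_i$ be nonempty closed upsets with $S_1\sqcup S_2$ joinable, and suppose that $A=f_1(S_1)\cup f_2(S_2)\in\BB$. By \eqref{eq:few}, $S_2$ has at most $d$ points or is a finite antichain. As the traces agree, there is a morphism $S_2\to Q_1$ commuting with $f_2$ and $f_1$; for an antichain we define it point by point. So $Q_1$ has a joinable closed upset $S$ with $f_1(S)=A$. Let $y$ be a root of $S$. Since $A\in\BB$, we have $y\in Q_1$. Then $f_1(y)$ is a root of $A$, so its grade is $j$ or $j+1$. Again because $A\in\BB$, it is $j$.

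Thus $f_1(y)\in M$, say $f_1(y)=g_0(x)$ with $x$ of depth $j$. The only point of grade $j$ in $g_0(\up x)$ is $g_0(x)$, and $A$ has grade $j$. Hence $A=g_0(\up x)$. Using the grades on one summand and collapsing the other, we map $S_1\sqcup S_2$ onto $C_j\sqcup C_1$. By Theorem \ref{thm:HJ}, $\up x\sqcup C_1$ is joinable, and hence so is its image $\up x$. By \eqref{eq:tight}, $\up x$ has a root of grade $j+1$ in $D_{k_0}$. The image of this root under $g_0$ contradicts $A\in\BB$. The claim follows.

\smallskip
Choose one maximal solution for each trace that a maximal solution has. By Lemma \ref{lem:relax} and the claim, every solution maps to one of these finitely many. Let $(Q,f)$ be one of them, with $Q\subseteq X_{m'}$. Let $\pi_1$ and $\pi_2$ be the projections of $X_{m'+m}$ onto $X_{m'}$ and $X_m$, and put
\begin{align*}
\Gamma&=\{x:\pi_1(x)\in Q\text{ and }f\pi_1(x)=\pi_2(x)\},\\
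U'&=\{x\in\pi_2^{-1}(U):\text{each $x'\ge x$ with $\ell\pi_2(x')\le j$ lies in $\Gamma$}\}.
\end{align*}
The equation defining $\Gamma$ says that two valuations agree throughout $\up x$, so $\Gamma$ and $U'$ are clopen upsets. Grade $U'$ by $\ell\pi_2$. If $g=fg'$, then $(g',g):D_k\to\Gamma\subseteq U'$ factors $g$ through $\pi_2:U'\to U$.

It remains to show that $U'$ is $(j-1)$-closed. Let $S\subseteq U'$ be a joinable closed upset of grade at least $j$, and let $y_1$ be a root of $\pi_1(S)$. Choose a root $y_2\in U$ of $\pi_2(S)$ as follows.
\begin{itemize}
\item If $S$ has grade greater than $j$, use that $U$ is $j$-closed.
\item If $S$ has grade $j$ and $y_1\in Q$, then $S\subseteq\Gamma$, and we take $y_2=f(y_1)$.
\item If $S$ has grade $j$ and $y_1\notin Q$, then $\pi_2(S)=f\pi_1(S)$ is contained in $M$ and is not in $\BB$. We take $y_2$ of grade $j+1$.
\end{itemize}
Let $y$ be the root of $S$ whose colour combines those of $y_1$ and $y_2$. Then $\pi_i(y)=y_i$. In each case $y$ lies in $\Gamma$ or has grade greater than $j$, so $y\in U'$.
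\end{proof}

\begin{theorem}\label{thm:few}
If \eqref{eq:few} holds for some $d$, then $L$ is not infinitary.
\end{theorem}

\begin{proof}
Suppose $L$ is not nullary, and fix $\phi$. Apply Lemma \ref{lem:start}, and then Lemma \ref{lem:step} for $j=d,\dots,1$. We obtain finitely many morphisms $U\to[\phi]$, with $U$ being $0$-closed, such that each $\sigma\pi$ factors through one of them. Since $\pi$ has a section, the same holds for each unifier $\sigma$. In a nonempty $0$-closed set every joinable closed upset has a root, because a maximal point is a root of $\emptyset$. Now apply Corollary \ref{cor:finite}.
\end{proof}

Recall that $L$ has \emph{width at most $n$} if no principal upset of an $L$-space contains an antichain of $n+1$ points.

\begin{corollary}\label{cor:main}
If $L$ has finite width, or if $G_2$ is not an $L$-frame, then $L$ is not infinitary.
\end{corollary}

\begin{proof}
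Suppose $L$ is not nullary; we verify \eqref{eq:few}. Let $S$ be a disconnected joinable space containing a chain of $t$ points. By Lemma \ref{lem:chain}, $C_i\sqcup C_1$ is joinable for each $i\le t$. Put $P_1=C_1$ and $P_{i+1}=1+(P_i\sqcup C_1)$. By Theorem \ref{thm:HJ}, $P_1,\dots,P_{t+1}$ are $L$-frames.

Since $P_3=G_2$, if $G_2$ is not an $L$-frame, then $t=1$ and $S$ is an antichain. If $L$ has width at most $n$, then $t<n$, because $P_{t+1}$ has $t+1$ maximal points. Antichains of $S$ have at most $n$ points, so $|S|\le n^2$.
\end{proof}

\section{Subframe logics and logics of trees}

The logics considered next may have arbitrarily large disconnected joinable frames. For them we obtain an exact criterion for being nullary.

\begin{definition}
We call $L$ \emph{depth-determined} if, whenever an $L$-frame with at least two minimal points is joinable, so is every $L$-frame with the same profile.
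\end{definition}

\begin{theorem}\label{thm:dd}
A depth-determined logic with the finite model property is unitary or finitary.
\end{theorem}

\begin{proof}
Write $\mu\le\lambda$ if the parts of $\mu$ can be matched injectively with parts of $\lambda$ that are at least as large. Let $I$ consist of the profiles of joinable frames and all profiles with at most one part. If $\mu\le\lambda$ and $\mu$ is nonempty, then $C_\mu$ is an image of $C_\lambda$. As $L$ is depth-determined, $I$ is therefore a downset. By Higman's lemma \cite{Hig52}, its complement has finitely many minimal members. Let $d\ge1$ bound their parts. Then a profile lies in $I$ iff it does so after all parts greater than $d$ are replaced by $d$.

Let $\sigma:X_k\to[\phi]$ be a unifier. Extend it to $\sigma'$ by making new variables $s_i$, for $1\le i<d$, true at the points of depth at most $i$. In any model, let $\ell(x)$ be the least $i$ with $x\models s_i$, or $d$ if there is none. On $X_k$ this is $\min(\text{depth},d)$. Let $N\ge1$ bound the implication depth of $\phi$. Let $\theta$ say that each point above the present one has the $N$-type of some finite-depth point of $X_k$ under $\sigma'$. Then $\theta$ implies $\phi$, and $\sigma'$ unifies $\theta$ by density. Only finitely many such $\theta$ arise as $\sigma$ varies. By Corollary \ref{cor:finite}, it suffices to find a root in $[\theta]$ for each finite joinable upset $S\subseteq[\theta]$.

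Let $a_1,\dots,a_e$ be the minimal points of $S$. Choose finite-depth points $b_i\in X_k$ with the same $N$-types as the $a_i$, and put $S'=\up\{b_1,\dots,b_e\}$. A point of $S$ with $\ell=i>1$ sees one with $\ell=i-1$, so $a_i$ has depth at least $\ell(a_i)=\ell(b_i)$. Hence the profile of $S'$, truncated at $d$, is at most the profile of $S$. So the profile of $S'$ lies in $I$. It follows that $S'$ is joinable or has a least point, and in either case it has a root $y\in X_k$.

The sets $S$ and $S'$ realize the same $(N-1)$-types. Give the least point of $1+S$ the colour that $y$ has under $\sigma'$. By Lemma \ref{lem:types}, it has the $N$-type of $y$. Thus the root of $S$ with this colour lies in $[\theta]$.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $L$ be the logic of a class of finite trees. If a nonempty $L$-frame $S$ with profile $\lambda$ is joinable, then so is $C_\lambda$.
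\end{lemma}

\begin{proof}
By Jankov's lemma \cite[Chapter 9]{CZ}, $1+S$ is a morphic image of a principal upset of one of the trees. Let $x$ be maximal among the points sent to the least point. Then $\up x\setminus\{x\}$ is a joinable disjoint union of trees and is sent onto $S$. Each minimal point of $S$ is the image of the least point of one of these trees, whose depth is at least as large. Map these trees onto the chains of $C_\lambda$ by Lemma \ref{lem:chain}, and send the other trees to a maximal point.
\end{proof}

A \emph{subframe logic} is a logic axiomatized by $(\wedge,\to)$-formulas. Such a logic has the finite model property, and every subposet of an $L$-space validates it as a Kripke frame; see \cite{Zak96} and \cite[Chapter 11]{CZ}. Hence closed upsets and finite subposets of joinable spaces are joinable.

\begin{lemma}\label{lem:subframe}
Let $L$ be a subframe logic that is not nullary. If an $L$-frame $S$ with profile $\lambda=(d_1\ge\dots\ge d_k)$, $k\ge2$, is joinable, then so is $C_\lambda$.
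\end{lemma}

\begin{proof}
We use induction on $d_1+\dots+d_k$, and may assume $d_1>1$. For $0\le j<d_1$, let $S_j$ be obtained from $C_\lambda$ by identifying, for each $i\le j$, all non-minimal points of depth $i$. Then $S_0=C_\lambda$. Identifying the non-minimal points of $S$ according to their depth gives $S_{d_1-1}$, which is therefore joinable.

Deleting from $S_{d_1-1}$ the identified point of depth $1$ gives a joinable frame whose profile has parts $\max(d_i-1,1)$. By the induction hypothesis and closure under subposets, $C_t\sqcup C_1$ is joinable for all $t<d_1$. By Theorem \ref{thm:HJ},
\begin{equation}\label{eq:tails}
\text{every $L$-frame with a least point of depth less than $d_1$ is joinable.}
\end{equation}

It remains to show that if $j\ge1$ and $Y=S_j$ is joinable, then so is $S_{j-1}$. Let $a_1,\dots,a_k$ be the minimal points of $Y$, let $c$ be the identified point of depth $j$, and let $d_1,\dots,d_e$ be the parts greater than $j$. If $e=1$, then $S_{j-1}=S_j$. So assume $e\ge2$.

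Define $Z_N$ as follows. Start with $Y\setminus\dn c$. Add an antichain $\{1,\dots,N\}^e$, the \emph{grid}, placing each of its points below exactly the points of $\up c\setminus\{c\}$. An \emph{$i$-set} is a set of $e$ grid points that differ only in the $i$th coordinate. For each $i\le e$ and each $i$-set $E$, add a new chain of $d_i-j$ points whose top has $E$ as its set of immediate successors.

The principal upset of such a top is isomorphic to a subposet of $1+Y$. Namely, take the least point, the $e$ points of depth $j+1$, and $\up c\setminus\{c\}$. Together with \eqref{eq:tails}, this shows that $Z_N$ is an $L$-frame. It is a $Y$-space, with the grid lying over $c$ and the chains attached to $i$-sets lying over the chain from $a_i$ up to $c$, excluding $c$.

We claim that $B=Z_{e^2}$ is not good. Suppose it is, and let $Q\subseteq X_m$ be given by Lemma \ref{lem:absorb}. If $Q\sqcup Z_N$ were not good, it would have a joinable upset $W=\up\{b_1,\dots,b_k\}$ with $b_i$ over $a_i$. The set $W\cap Z_N$ contains at most $e^2$ grid points, so renaming coordinates embeds it in $B$. Then $W$ maps to $Q$, which is impossible. Hence $Q\sqcup Z_N$ is good, and $Z_N$ maps to $Q$ for every $N$.

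Let $r$ be the number of points of $X_m$ of depth at most $j$, and take $N\ge er$. Some fibre of the map contains at least $N^e/r$ grid points. By averaging, this fibre contains an $i$-set for each $i\le e$. These sets and their chains, together with $Y\setminus\dn c$, give a map from $Y$ to $Q$. This contradicts \eqref{eq:nosection} and proves the claim.

Thus $B$ has a joinable upset containing $Y\setminus\dn c$ and, for each $i\le e$, an $i$-set $E_i$ with its chain. Distinct sets $E_i$ share at most one point, so each $E_i$ has a point $w_i$ lying in none of the others. The subposet formed by $Y\setminus\dn c$, the points $w_i$, and the $e$ chains is isomorphic to $S_{j-1}$.
\end{proof}

Lemmas \ref{lem:trees} and \ref{lem:subframe}, Corollary \ref{cor:profile}, and Theorem \ref{thm:dd} now give the criterion.

\begin{theorem}\label{thm:class}
Let $L$ be a subframe logic or the logic of a class of finite trees. If $L$ is depth-determined, then it is unitary or finitary. Otherwise it is nullary.
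\end{theorem}

\begin{example}
For $n\ge2$, the least logic of width at most $n$ is a subframe logic. The frame $R_2$ shows that some frame with profile $(2,2)$ is joinable, whereas $F_n\sqcup F_n$ is not. So this logic is nullary.
\end{example}

\section{The logics of Scott, Kreisel--Putnam, and Medvedev}

We apply the preceding results to three classical logics.

\subsection{Scott's logic}

The logic $\SL$ is axiomatized by
\[
((\neg\neg p\to p)\to p\vee\neg p)\to\neg p\vee\neg\neg p.
\]
It has the finite model property \cite{Sob77}, and so it is decidable. The following description of its frames is well known.

\begin{lemma}\label{lem:SL}
An $\SL$-frame is joinable iff it is connected or an antichain.
\end{lemma}

\begin{proof}
Any other frame maps onto $C_2\sqcup C_1$, and $G_3$ refutes the axiom when $p$ holds only at the top of $C_2$. Conversely, suppose that $S$ is an $\SL$-frame and that the least point $z$ of $1+S$ satisfies the antecedent but not the consequent. Then $\neg p$ and $\neg\neg p$ split $S$ into two nonempty upsets. If $S$ were an antichain, $z$ would satisfy $\neg\neg p\to p$, and hence $p\vee\neg p$, which is impossible.
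\end{proof}

\begin{theorem}\label{thm:SL}
The logic $\SL$ is finitary, and admissibility of rules in $\SL$ is decidable. No extension of $\SL$ is infinitary.
\end{theorem}

\begin{proof}
The last statement follows from Corollary \ref{cor:main}, since $G_2$ is not an $\SL$-frame.

Fix $\phi(\bar p)$, and let $N\ge1$ bound its implication depth. In this proof, \emph{type} means $N$-type with respect to $\bar p$. Let $K$ be the finite set of functions from sets of types to sets of types, and take new variables $r_\kappa$ for $\kappa\in K$. A maximal point has \emph{label} $\kappa$ if $r_\kappa$ is the only new variable true at it. For $K_0\subseteq K$, consider the following requirements on a point $x$.
\begin{enumerate}
\item[(a)] Each maximal point above $x$ has a label in $K_0$.
\item[(b)] If $T$ contains all types occurring in $\up x$, then these labels have a common value at $T$, and this value contains the type of $x$.
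\end{enumerate}
Negated formulas determine the colours of the maximal points above $x$, so (a) and (b) are conditions. Let $\theta_{K_0}$ say that they hold at all points above the present one.

Let $\sigma:X_k\to[\phi]$ be a unifier, and compute types in $X_k$ under $\sigma$. For a set $T$ of types, let $W_T$ be the set of finite-depth points $x\in X_k$ such that all types in $\up x$ belong to $T$. For a maximal point $u$, let $\kappa_u(T)$ be the set of types in the connected component of $u$ in the poset $W_T$, or $\emptyset$ if $u\notin W_T$. Let $K_0$ be the set of all $\kappa_u$, and put $\theta=\theta_{K_0}$. Extend $\sigma$ to $\sigma'$ by making $r_\kappa$ true exactly at the maximal points $u$ with $\kappa_u=\kappa$. Then (a) and (b) hold at all finite-depth points, so $\sigma'$ unifies $\theta$. Taking $T$ in (b) to be the set of all types shows that $\theta$ implies $\phi$.

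We show that each finite joinable upset $S\subseteq[\theta]$ has a root in $[\theta]$. First let $S$ be an antichain. If $x\in S$ has type $t$ and label $\kappa_u$, then (b) with $T=\{t\}$ shows that $u$ has type $t$, so $x=\sigma'(u)$. Choose such a $u$ for each $x\in S$. The chosen points have a root in $X_k$, and its image under $\sigma'$ is as required.

Now let $S$ be nonempty and connected, and let $T$ be its set of types. By (b) and connectedness, all labels in $S$ agree at every $T'\supseteq T$, and their value at $T$ contains $T$. Let $\kappa_u$ be one of these labels. The component of $u$ in $W_T$ then realizes exactly the types in $T$. So it contains a finite connected upset $S'$ that contains $u$ and realizes exactly $T$. By Lemma \ref{lem:SL}, $S'$ has a root $y\in X_k$.

Give the least point $z$ of $1+S$ the $\bar p$-colour of $y$, with all new variables false. By Lemma \ref{lem:types}, $z$ has the type $t$ of $y$. Clearly $z$ satisfies (a). If $T'\supseteq T\cup\{t\}$, then all labels above $z$ take the value $\kappa_u(T')$ at $T'$. This value contains $t$, since $y\in W_{T'}$ and $y\le u$. So $z$ satisfies (b), and the root of $S$ with this colour lies in $[\theta]$.

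By Corollary \ref{cor:finite}, $\phi$ has a finite complete set of unifiers. The logic $\SL$ is not unitary, because unitary logics contain $\KC$ \cite{Ghi99}.

Finally, let $\phi/\psi$ be a rule in the variables $\bar p$. By the above, it is admissible iff every $\theta_{K_0}$ that implies $\phi$ and defines a retract also implies $\psi$. Whether a formula $\theta$ defines a retract is decidable. If it does, there is a substitution $\varepsilon$ such that $\varepsilon(\theta)$ and all formulas $\theta\to(\varepsilon(v)\leftrightarrow v)$ are theorems. If it does not, Theorem \ref{thm:retract} gives a finite joinable model $S$ of $\theta$ whose valuation has no extension to $1+S$ validating $\theta$. We search for both kinds of witness simultaneously.
\end{proof}

\subsection{The Kreisel--Putnam and Medvedev logics}

The logic $\KP$ is axiomatized by
\[
(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r).
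\]
The logic $\ML$ is the logic of the posets of nonempty subsets of finite sets, ordered by reverse inclusion. It contains $\KP$, and both $F_2$ and $R_2$ are $\ML$-frames.

\begin{theorem}\label{thm:KP}
No extension $L$ of $\KP$ is infinitary. If $F_2$ and $R_2$ are $L$-frames, then $L$ is nullary. In particular, every logic with $\KP\subseteq L\subseteq\ML$ is nullary.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be distinct maximal points of a $\KP$-frame with a least point. Then some point sees $u$ and $v$ and no other maximal point. Otherwise we refute the axiom by making $p$ true at the other maximal points, $q$ true at the points whose only maximal point is $u$, and $r$ true at those whose only maximal point is $v$. So $G_2$ is not a $\KP$-frame, and Corollary \ref{cor:main} gives the first statement.

Suppose that $F_2$ and $R_2$ are $L$-frames and that $L$ is not nullary. By the proof of Corollary \ref{cor:main}, disconnected joinable spaces are antichains. Write $R_2=1+Y$, so that $Y$ has two minimal points $a,b$ and a top. Apply Lemma \ref{lem:absorb} to a one-point $Y$-space to obtain $Q\subseteq X_m$.

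There are finite triangle-free graphs of arbitrarily large chromatic number \cite{Myc55}. Choose such graphs $H$ and $H'$ with chromatic numbers greater than $2^m$ and $2^{m|H|}$. Their Cartesian product is triangle-free. Let $Z$ be the poset of its vertices and edges, with each edge below its endpoints. It is an $L$-frame. Make it a $Y$-space by sending the edges in the direction of $H$ to $a$, the other edges to $b$, and the vertices to the top.

A joinable upset of $Z$ containing two edges would have at least three vertices, which would be pairwise adjacent by the first paragraph. So $Z$ is good. A joinable space sent onto $Y$ is not an antichain, hence is connected. So $Q\sqcup Z$ is good, and $Z$ maps to $Q$.

The vertices go to the $2^m$ maximal points of $X_m$. Two adjacent vertices of $H'$ induce the same map on $H$, and this map is constant on some edge of $H$. Hence there are an edge over $a$ and an edge over $b$ whose endpoints all have the same image. This gives a map from $Y$ to $Q$, contrary to \eqref{eq:nosection}.
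\end{proof}

The table below summarizes our results on unification types.

\begin{center}
\begin{tabular}{p{17em}|p{14em}}
Logics & Type\\
\hline\hline
Logics of finite width & Not infinitary\\
\hline
Logics refuted on $G_2$, including all extensions of $\SL$ or $\KP$ & Not infinitary\\
\hline
Subframe logics and logics of finite trees & Unitary or finitary if depth-determined, otherwise nullary\\
\hline
$\SL$ & Finitary\\
\hline
Logics between $\KP$ and $\ML$ & Nullary
\end{tabular}
\end{center}

\section{Comparison with earlier work}

\subsection{The work of Ghilardi, Sacchetti, Goudsmit, and Iemhoff}

The use of extension properties and bounded bisimulation types is due to Ghilardi \cite{Ghi99}. Theorem \ref{thm:retract} adapts his characterization of projectivity to Esakia spaces. Theorems \ref{thm:dd} and \ref{thm:SL} follow his scheme, with new variables recording depth or connected components. Theorem \ref{thm:dd} includes the known results for intuitionistic logic, for the logics of bounded depth and branching \cite{Ghi04}, and for the Gabbay--de Jongh logics \cite{GI14}.

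The substitution built from $\neg r$ and $\neg\neg r$ in Lemma \ref{lem:relax} comes from filtering unification \cite{Ghi99,GS04}. There it combines total unifiers and requires weak excluded middle. Applying it to partial morphisms removes that requirement. Ghilardi \cite[Theorem 9]{Ghi04} proved that a finitary logic valid on $G_3$ is valid on $G_2$. Theorem \ref{thm:HJ} extends this to all depths and to all non-nullary logics. Attaching copies of a structure along Hales--Jewett lines is familiar from the partite construction of Ne\v set\v ril and R\"odl \cite{NR89}.

\subsection{The work of Dzik, Kost, and Wojtylak}

The results of \cite{DKW} rest on a criterion for locally tabular logics, and we have not used them. Several of their examples follow from ours. The logic of $G_3$ and the logic of the pair $G_2,F_3$ are nullary by Theorem \ref{thm:HJ}. The logic of the pair $F_2,R_2$ is nullary by Theorem \ref{thm:KP}. The logic of $G_2$ has finite complete sets of unifiers by Theorem \ref{thm:dd}.

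Their conjecture remains open in general. By the results above, a counterexample must be valid on $G_2$, have infinite width, and violate \eqref{eq:few} for every $d$. It can be neither a subframe logic nor a logic of finite trees, and it must satisfy the conclusion of Theorem \ref{thm:HJ}.

\end{document}
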